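\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{que*}{Question}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[The Sharp Brunn-Minkowski Exponent for Star-Shaped Sets]{The Sharp Brunn-Minkowski Exponent for Star-Shaped Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Star-shaped set, Gauss measure, log-concave measure, Brunn-Minkowski inequality}
\subjclass[2020]{Primary 52A40; Secondary 52A30, 60G15}

\begin{document}

\begin{abstract}
We find the best exponent in the Brunn-Minkowski inequality for star-shaped sets, for the Gaussian measure and for all smooth strictly decreasing log-concave functions of a gauge. It is the same as for convex sets containing the origin, and only the set of smaller measure has to be star-shaped.
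\end{abstract}

\maketitle

\section{Introduction and notation}\label{sec.intro}

Denote by $\gamma_n$ the standard Gaussian measure on $\R^n$, $n\ge 2$. For a measure $\mu$ on $\R^n$, an exponent $\alpha>0$ and $0<\lambda<1$, we consider the inequality
\begin{equation}\label{eq.BM}\tag{BM}
 \mu((1-\lambda)K+\lambda L)^\alpha\ge(1-\lambda)\mu(K)^\alpha+\lambda\mu(L)^\alpha .
\end{equation}
Gardner and Zvavitch \cite{GZ} asked whether $\gamma_n$ satisfies it with $\alpha=1/n$ for convex sets containing the origin. Nayar and Tkocz \cite{NT} showed that it does not, by comparing a narrow planar cone with its translate. The exponent $1/n$ is correct for origin-symmetric convex sets; this is due to Eskenazis and Moschidis \cite{EM} for $\gamma_n$, and to Cordero-Erausquin and Rotem \cite{CR} for rotationally invariant log-concave measures. See \cite{Am} for Gaussian versions involving barycenters. When only the position of the origin is prescribed, the following problem remains. We call a nonempty set $K$ \emph{star-shaped} if $sK\subset K$ for $0\le s\le1$.

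\begin{que*}
What is the largest $\alpha$ for which \eqref{eq.BM} holds for all convex sets containing the origin? What is it for all star-shaped sets?
\end{que*}

Kolesnikov and Livshyts \cite{KL} obtained the exponent $\frac1{2n}$ for $\gamma_n$ and convex sets. Aishwarya and Rotem \cite{AR} obtained $\frac{p-1}{pn}$ for star-shaped sets and densities $e^{-V}$ with $V$ convex and $p$-homogeneous, $p>1$. For convex sets, Xiong and Yang \cite{XY} improved the latter bound, and showed that for the density $e^{-|x|^p/p}$ the exponent cannot exceed
\[
 \alpha_{n,p}=1-\frac{p}{n-1}\,\frac{\Gamma(\frac np)\,\Gamma(\frac{n+p-2}{p})}{\Gamma(\frac{n-1}{p})^2}.
\]
Yang \cite{Y} then proved that $\alpha_{n,2}$ is the best exponent for $\gamma_n$ and convex sets. As far as we know, the first part of the question has been open for the other values $p>1$, and the second part even for $\gamma_n$.

We answer both parts for the following class of measures. Let $B\subset\R^n$ be a convex body with the origin in its interior, not necessarily symmetric, and let $\|x\|=\min\{u\ge0: x\in uB\}$ be its gauge. Let $\varphi:[0,\infty)\to[0,\infty)$ be continuous and convex, with $\varphi(0)=0$. Assume that on $(0,\infty)$ it is smooth and $\varphi'>0$. From now on
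\[
 \mathrm{d}\mu(x)=e^{-\varphi(\|x\|)}\dd x,\qquad \rho=\varphi'e^{-\varphi}.
\]
Thus $\rho$ is a probability density on $(0,\infty)$. Put
\[
 G(\e,R)=\int_0^\infty(\min(u,R)+\e)^n\rho(u)\dd u,
\]
and let $\alpha(n,\varphi)$ be the largest $\alpha$ such that the $2\times2$ matrix inequality
\begin{equation}\label{eq.def}
 G\,\nabla^2G\le(1-\alpha)\,\nabla G\otimes\nabla G
\end{equation}
holds at $(0,R)$ for every $R>0$. This number does not depend on $B$, and we shall see that it lies in $[0,1/n]$.

\begin{thm}\label{thm.main}
If $0<\alpha\le\alpha(n,\varphi)$, then \eqref{eq.BM} holds whenever $K$ is a star-shaped Borel set and $L$ is any Borel set with $\mu(L)\ge\mu(K)$. In particular, it holds for all pairs of star-shaped Borel sets. If $\alpha>\alpha(n,\varphi)$, then \eqref{eq.BM} fails for some $\lambda$ and some homothetic convex bodies $K,L$ containing the origin.
\end{thm}

Formula \eqref{eq.inf} below expresses $\alpha(n,\varphi)$ as an infimum over $R$. In the main cases this infimum can be evaluated.

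\begin{thm}\label{thm.value}
If $1/\varphi'$ is convex, then
\[
 \alpha(n,\varphi)=1-\frac{n-1}{n}\,\frac{\mathsf m_n\,\mathsf m_{n-2}}{\mathsf m_{n-1}^2},\qquad\text{where }\ \mathsf m_j=\int_0^\infty u^j\rho(u)\dd u .
\]
\end{thm}

For $\varphi(u)=u^p$ we have $\mathsf m_j=\Gamma(1+j/p)$, which gives the sharp form of the theorem of Aishwarya and Rotem.

\begin{cor}
Let $V:\R^n\to\R$ be convex, positively homogeneous of degree $p>1$ and positive away from the origin. For the measure $e^{-V(x)}\dd x$, the best exponent in \eqref{eq.BM} is $\alpha_{n,p}$, both for star-shaped sets and for convex sets containing the origin. For $\gamma_n$ it equals
\[
 1-\frac{2}{n-1}\,\frac{\Gamma(\frac n2)^2}{\Gamma(\frac{n-1}2)^2}.
\]
\end{cor}

The counter-examples of Section \ref{sec.counter} are truncated versions of the cones of \cite{NT,XY}. The positive result is proved in Sections \ref{sec.1d}--\ref{sec.star}. We apply the classical Brunn-Minkowski inequality inside the level sets of the density, which leads to a problem in one variable. The auxiliary function used there is a one-dimensional counterpart of the Neumann problem of \cite{KM,KL}. Convexity is removed by the bisection of Hadwiger and Ohmann \cite{HO}, continued until the cells are thin, as in the localization lemma \cite{LS}. It is here that the one-sided hypothesis is useful, since it allows us to cut $L$ by hyperplanes missing the origin. Theorem \ref{thm.value} is proved in Section \ref{sec.value}. Decomposition into rays and monotonicity in their length were used for $\gamma_n$, in a different form, in \cite{Y}.

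We write $|E|$ for the volume of a set, $|x|$ for the Euclidean norm and $t_+=\max(t,0)$. Integrals without limits are taken over $(0,\infty)$. Sums of Borel sets are Lebesgue measurable, so \eqref{eq.BM} makes sense. Besides the Brunn-Minkowski inequality we use only Pr\'ekopa's theorem \cite{P}: marginals of log-concave functions are log-concave, and $\mu((1-\lambda)K+\lambda L)\ge\mu(K)^{1-\lambda}\mu(L)^\lambda$ for convex bodies $K,L$.

\section{Counter-examples}\label{sec.counter}

For $\e\ge0$ and $R>0$, integration by parts gives
\begin{equation}\label{eq.G}
 G(\e,R)=n\int_{-\e}^R(z+\e)^{n-1}e^{-\varphi(z_+)}\dd z .
\end{equation}
By Pr\'ekopa's theorem $G$ is log-concave in this region, so $\alpha(n,\varphi)\ge0$. The Cauchy-Schwarz inequality gives $G\,G_{\e\e}\ge\frac{n-1}nG_\e^2$, so $\alpha(n,\varphi)\le1/n$.

Fix $\theta$ with $\|\theta\|=1$, and for $\delta>0$ take
\[
 K_\delta(\e,R)=\{z\theta+\delta y:\ -\e\le z\le R,\ y\perp\theta,\ |y|\le z+\e\}.
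\]
These convex bodies contain the origin. Since $K_\delta(\e,R)=(R+\e)K_\delta(0,1)-\e\theta$, they are homothetic, and their Minkowski combinations correspond to convex combinations of the parameters $(\e,R)$. As $\delta\to0$, the quantity $\delta^{1-n}\mu(K_\delta(\e,R))$ tends to a fixed positive multiple of
\[
 \tilde G(\e,R)=n\int_{-\e}^R(z+\e)^{n-1}e^{-\varphi(\|z\theta\|)}\dd z=G(\e,R)+o(\e^n),
\]
where the error term refers to $\e\to0$ and does not depend on $R$.

Suppose that \eqref{eq.BM} holds for all $\lambda$ and all pairs of these bodies with a common $\delta$. Then $\tilde G^\alpha$ is concave. For $e\ge0$ and $x\in\R$, the functions $\tilde G^\alpha(te,R+tx)$ and $G^\alpha(te,R+tx)$ differ by $o(t^2)$ as $t\to0^+$. Hence the Hessian of $G^\alpha$ at $(0,R)$ is nonpositive on $(e,x)$, and so on every vector. This is \eqref{eq.def}. Therefore $\alpha\le\alpha(n,\varphi)$, which proves the last assertion of Theorem \ref{thm.main}.\qed

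\section{A one-dimensional inequality}\label{sec.1d}

In Sections \ref{sec.1d}--\ref{sec.star} we fix $0<\alpha\le\alpha(n,\varphi)$ and put $\beta=1-\alpha$.

A \emph{profile} is a continuous, nondecreasing and eventually constant function $A$ on $[0,\infty)$ which, for some $u_0\ge0$, vanishes on $[0,u_0]$ and is positive and concave on $(u_0,\infty)$. It is concave on $[0,\infty)$ exactly when $u_0=0$. The basic example is $A_R(u)=\min(u,R)$. Let
\begin{align*}
 F(A)&=\int A^n\rho\dd u,\\
 P_R(A)&=n\int A^{n-1}\big(R(1-A')_++uA'-A\big)\rho\dd u,\\
 \Theta_R(t)&=\frac1\alpha\big(t^{1-\alpha}F(A_R)^\alpha-t\big).
\end{align*}

\begin{prop}\label{prop.1d}
Every concave profile $A$ satisfies $P_R(A)\ge\Theta_R(F(A))$ for all $R>0$.
\end{prop}

We start with \emph{polygons}, that is, concave profiles with finitely many linear pieces. Let a polygon $A$ have breakpoints $u_j>0$, at which its slope drops by $d_j>0$. Let $h$ be a function which is constant on each piece and has the jump $h_j$ at $u_j$. If the lines forming the graph of $A$ are raised by $sh$, then $u_j$ moves with speed $h_j/d_j$. Consequently, the first two derivatives of $F$ at $s=0$ are $nI(A,h)$ and $nQ(A,h)$, where
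\begin{align*}
 I(A,h)&=\int A^{n-1}h\rho\dd u,\\
 Q(A,h)&=(n-1)\int A^{n-2}h^2\rho\dd u-\sum_j\frac{h_j^2}{d_j}(A^{n-1}\rho)(u_j).
\end{align*}
If $A=A_R$ and $h$ takes the values $e$ and $e+x$, the function being differentiated is $G(se,R+sx)$. Thus \eqref{eq.def} says that
\begin{equation}\label{eq.local}
 F(A)\,Q(A,h)\le n\beta\, I(A,h)^2
\end{equation}
for $A=A_R$ and all such $h$.

\begin{lem}\label{lem.local}
Inequality \eqref{eq.local} holds for every polygon $A$ and every $h$ as above which vanishes on the first piece.
\end{lem}

\begin{proof}
Put $\kappa=(n-1)\int A^{n-2}h\rho\big/\int A^{n-1}\rho$ and
\[
 Y(u)=A(u)^{1-n}\int_0^u\big(\kappa A^{n-1}-(n-1)A^{n-2}h\big)\rho,\qquad X=\frac Y\rho,\qquad g=\frac{h+A'X}{A}.
\]
The functions $X,Y$ are continuous and piecewise smooth, $Y(\infty)=0$, and
\begin{equation}\label{eq.Y}
 Y'-\kappa\rho=-(n-1)g\rho .
\end{equation}
Since $\rho(t)\le e^{\varphi(u)}\rho(u)$ for $t\le u$, we have $X(u)=O(u)$ near $0$. Moreover, $g$ is bounded and $\rho'$ is integrable near $0$. These facts ensure the convergence of all the integrals below.

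Let $\tilde A$ be any polygon, with data $\tilde u_j,\tilde d_j$. Let $\tilde h$ be any function constant on its pieces, with jumps $\tilde h_j$, and put $\tilde g=(\tilde h+\tilde A'X)/\tilde A$. We claim that
\begin{multline}\label{eq.id}
 Q(\tilde A,\tilde h)-2\kappa I(\tilde A,\tilde h)+\sum_j\tilde d_j\Big(X(\tilde u_j)-\frac{\tilde h_j}{\tilde d_j}\Big)^2(\tilde A^{n-1}\rho)(\tilde u_j)\\
 =W(\tilde A)+(n-1)\int\tilde A^n(\tilde g-g)^2\rho,
\end{multline}
where
\[
 W(\tilde A)=-(n-1)\int\tilde A^ng^2\rho+\frac1n\int(\tilde A^n)'\,(2\kappa Y-X^2\rho').
\]
Indeed, the function $Z=\tilde A^{n-1}(\tilde A'X^2\rho+2\tilde hY)$ vanishes at $0$ and at $\infty$. Its jump at $\tilde u_j$ is the value there of $\tilde A^{n-1}\rho\,(2\tilde h_jX-\tilde d_jX^2)$. The sum of the jumps is minus the integral of the piecewise derivative of $Z$. Hence the left-hand side of \eqref{eq.id} equals
\[
 (n-1)\int\tilde A^{n-2}(\tilde h+\tilde A'X)^2\rho+\int\tilde A^{n-1}\big(\tilde A'(X^2\rho)'+2\tilde h(Y'-\kappa\rho)\big).
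\]
Substituting $\tilde h=\tilde g\tilde A-\tilde A'X$, and using \eqref{eq.Y} together with $(X^2\rho)'-2XY'=-X^2\rho'$, we obtain \eqref{eq.id}.

We use \eqref{eq.id} twice. For $(\tilde A,\tilde h)=(A,h)$ it gives
\[
 Q(A,h)-2\kappa I(A,h)\le W(A).
\]
Next take $\tilde A=A_R$, and let $\tilde h$ have the values $e$ and $e+X(R)$. Then the sum in \eqref{eq.id} vanishes. Choose $e$ so that $I(A_R,\tilde h)=\kappa F(A_R)/(n\beta)$. By \eqref{eq.local} for $A_R$,
\begin{equation}\label{eq.W}
 W(A_R)\le Q(A_R,\tilde h)-2\kappa I(A_R,\tilde h)\le-\frac{\kappa^2}{n\beta}F(A_R).
\end{equation}

The function $(A(u)/u)^{n-1}A'(u+)$ is nonincreasing, constant near $0$ and eventually zero. It therefore equals $\sigma((u,\infty))$ for a finite positive measure $\sigma$ with compact support in $(0,\infty)$. Comparing derivatives, we find that $A^n=\int A_R^n\dd\sigma(R)$. Both $W(\tilde A)$ and $F(\tilde A)$ are linear in $\tilde A^n$, so integrating \eqref{eq.W} yields $W(A)\le-\kappa^2F(A)/(n\beta)$. Finally,
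\[
 Q(A,h)\le2\kappa I(A,h)-\frac{\kappa^2}{n\beta}F(A)\le n\beta\,\frac{I(A,h)^2}{F(A)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.1d}]
Suppose first that $A$ is a polygon. Put $\ell_A(\zeta)=\max_u(A(u)-\zeta u)$ for $\zeta\ge0$, so that $\ell_{A_R}(\zeta)=R(1-\zeta)_+$. For $0\le s\le 1$ let
\[
 A_{(s)}(u)=\min_\zeta\big(\zeta u+(1-s)\ell_A(\zeta)+s\,\ell_{A_R}(\zeta)\big),
\]
where $\zeta$ runs over the slopes of $A$ and of $A_R$. The region under $A_{(s)}$ is the Minkowski combination of the regions under $A$ and $A_R$. In particular, all these slopes occur in $A_{(s)}$ when $0<s<1$. The piece of slope $\zeta$ rises with speed $\ell_{A_R}(\zeta)-\ell_A(\zeta)$, which is zero for the largest slope. By Lemma \ref{lem.local}, the continuous function $s\mapsto F(A_{(s)})^\alpha$ is concave on $[0,1]$.

Since $\ell_A(A'(u))=A(u)-uA'(u)$, the derivative of $F(A_{(s)})$ at $s=0$ is $P_R(A)$. Hence
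\[
 \alpha F(A)^{\alpha-1}P_R(A)\ge F(A_R)^\alpha-F(A)^\alpha,
\]
as required. A general concave profile is a uniform limit of inscribed polygons, whose derivatives converge almost everywhere. As $0\le uA'\le A$ for every concave profile, dominated convergence completes the proof.
\end{proof}

\section{Truncated cones}\label{sec.cones}

We now prove \eqref{eq.BM} in a special case. Note that $L$ is not assumed to contain the origin.

\begin{prop}\label{prop.cone}
Let $K=C\cap RB$, where $C$ is a closed convex cone with nonempty interior and $R>0$. Then \eqref{eq.BM} holds for every convex body $L$ with $\mu(L)\ge\mu(K)$.
\end{prop}

\begin{proof}
Multiply Lebesgue measure, and with it $\mu$, by a constant so that $|C\cap B|=1$. For a convex body $M$ put $A(u)=|M\cap uB|^{1/n}$. By the Brunn-Minkowski inequality $A$ is a profile, with $u_0=\min_M\|\cdot\|$. By Fubini's theorem $\mu(M)=F(A)$. The profile of $K$ is $A_R$. We shall show that if $\mu(M)\ge\mu(K)$, then
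\begin{equation}\label{eq.first}
 \Delta:=\liminf_{s\to0^+}\frac{\mu((1-s)M+sK)-\mu(M)}{s}\ge\Theta_R(\mu(M)).
\end{equation}

This suffices. Indeed, let $M_t=(1-t)K+tL$ and $f(t)=\mu(M_t)^\alpha$. The function $f$ is continuous and log-concave on $[0,1]$, so it is locally Lipschitz on $(0,1)$ and $f\ge f(0)$. Since $(1-s)M_t+sK=M_{(1-s)t}$, inequality \eqref{eq.first} for $M=M_t$ gives $-tf'(t)\ge f(0)-f(t)$ for almost every $t$. Thus $(f(t)-f(0))/t$ is nonincreasing, and \eqref{eq.BM} follows.

To prove \eqref{eq.first}, let $A^{(s)}$ be the profile of $(1-s)M+sK$. Fix $u>u_0$ and $y\in\{0,R\}$, and put $v=(u-sy)/(1-s)$. For small $s$ the set $((1-s)M+sK)\cap uB$ contains $(1-s)(M\cap vB)+s(K\cap yB)$, and both summands are nonempty. Therefore
\[
 A^{(s)}(u)\ge(1-s)A(v)+sy .
\]
For almost every $u$, the derivative of the right-hand side at $s=0$ is $y(1-A')+uA'-A$. The choice $y=0$ also shows that $A^{(s)}\ge(1-s)A$ everywhere, for all $0<s<1$. So Fatou's lemma applies, and the better choice of $y$ at each $u$ gives
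\begin{equation}\label{eq.DP}
 \Delta\ge P_R(A).
\end{equation}
If $0\in M$, then $A$ is concave and Proposition \ref{prop.1d} gives \eqref{eq.first}.

Assume now that $0\notin M$. For any profile $A$ let
\[
 \nu_A(u)=\int_0^u(A^n)'e^{-\varphi}.
\]
Integration by parts shows that $\nu_A(\infty)=F(A)$ and $P_R(A)=R\,b(A)+D(A)$, where
\[
 b(A)=\int\big(nA^{n-1}-(A^n)'\big)_+\rho\dd u,\qquad D(A)=\int(u\varphi'(u)-n)\dd\nu_A(u).
\]
For the profile $A$ of $M$ we have $\nu_A(u)=\mu(M\cap uB)$. We compare it with
\[
 \nu_0(u)=\mu(C\cap uB)=n\int_0^ut^{n-1}e^{-\varphi(t)}\dd t.
\]
The ratio $\nu_A/\nu_0$ vanishes near $0$ and decreases for large $u$. Hence it attains its maximum $c>0$ at some $u_*>u_0$.

\smallskip
\emph{Case 1: $c\ge1$.} Put $d=A(u_*)^n-cu_*^n$ and define $\tilde A\ge0$ by
\[
 \tilde A(u)^n=\begin{cases}cu^n,&u\le u_*,\\ A(u)^n-d,&u\ge u_*.\end{cases}
\]
Then $\nu_{\tilde A}=c\nu_0$ on $[0,u_*]$ and $\nu_{\tilde A}=\nu_A$ on $[u_*,\infty)$. So $\nu_{\tilde A}\ge\nu_A$ and $F(\tilde A)=F(A)$. It follows that $\int\psi\dd\nu_{\tilde A}\le\int\psi\dd\nu_A$ for every nondecreasing $\psi$. Taking $\psi=u\varphi'-n$ we get $D(\tilde A)\le D(A)$. Taking $\psi=e^\varphi$ we get $\tilde A(\infty)\le A(\infty)$, that is, $d\ge0$.

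The function $t\mapsto(t^n-d)^{1/n}$ is then increasing and concave, so $\tilde A$ is concave on $[u_*,\infty)$. Since $\nu_A\le c\nu_0$ with equality at $u_*$, the right derivative of $A^n$ at $u_*$ is at most $ncu_*^{n-1}$. Therefore $\tilde A$ is a concave profile.

On $(0,u_*)$ the integrand of $b(\tilde A)$ vanishes, because $\tilde A'=c^{1/n}\ge1$. On $(u_*,\infty)$ we have $\tilde A\le A$ and $(\tilde A^n)'=(A^n)'$. Thus $b(\tilde A)\le b(A)$. By \eqref{eq.DP} and Proposition \ref{prop.1d},
\[
 \Delta\ge P_R(A)\ge P_R(\tilde A)\ge\Theta_R(\mu(M)).
\]

\emph{Case 2: $c<1$.} Now $\nu_0(R)\le\mu(M)<\nu_0(\infty)$, so there is $S\ge R$ such that $K_S=C\cap SB$ has measure $\mu(M)$. Its profile $A_S$ satisfies $\nu_{A_S}=\min(\nu_0,\mu(M))\ge\nu_A$. As before, $D(A_S)\le D(A)$. With $r=R/S$ we have
\[
 (1-s)M+sK=(1-r)\big[(1-s)M\big]+r\big[(1-s)M+sK_S\big].
\]
Using the log-concavity of $\mu$ twice, we obtain
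\[
 \mu((1-s)M+sK)\ge\mu((1-s)M)^{1-r}\mu(M)^r .
\]
The derivative of $\mu((1-s)M)=(1-s)^n\int_Me^{-\varphi((1-s)\|x\|)}\dd x$ at $s=0$ is $D(A)$. Also $P_S(A_S)=0$, since the integrand vanishes, and so $P_R(A_S)=(1-r)D(A_S)$. By Proposition \ref{prop.1d},
\[
 \Delta\ge(1-r)D(A)\ge(1-r)D(A_S)=P_R(A_S)\ge\Theta_R(\mu(M)).\qedhere
\]
\end{proof}

\section{Star-shaped sets}\label{sec.star}

In this section we finish the proof of Theorem \ref{thm.main}. For $a>0$ and $b\ge0$ put
\[
 \Psi(a,b)=\begin{cases}a^{1-\lambda}b^\lambda,&b\le a,\\ ((1-\lambda)a^\alpha+\lambda b^\alpha)^{1/\alpha},&b\ge a.\end{cases}
\]
This function is continuous, $1$-homogeneous and nondecreasing in each variable. Both expressions are concave in $b$ and have derivative $\lambda$ at $b=a$. Hence $\Psi(a,\cdot)$ is concave. It vanishes at $0$, so it is subadditive. Proposition \ref{prop.cone} and the log-concavity of $\mu$ give
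\begin{equation}\label{eq.Psi}
 \mu((1-\lambda)K+\lambda L)\ge\Psi(\mu(K),\mu(L))
\end{equation}
for every truncated cone $K=C\cap RB$ of positive measure and every nonempty compact convex $L$.

We extend \eqref{eq.Psi} to star-shaped Borel sets $K$ and arbitrary Borel sets $L$, both of positive measure. This proves the theorem when $\mu(K)>0$. When $\mu(K)=0$, it is enough to note that $0\in K$ and $\mu(\lambda L)\ge\lambda^n\mu(L)\ge\lambda^{1/\alpha}\mu(L)$.

If $K_0\subset K$ is compact and nonempty, then $\bigcup_{0\le s\le1}sK_0$ is a compact star-shaped subset of $K$. By inner regularity we may thus assume that $K$ and $L$ are compact. Let both lie in the Euclidean ball $\Omega$ of radius $r$ centered at $0$. Put $M=(1-\lambda)K+\lambda L$ and $\tau=\mu(L)/\mu(K)$, and fix $0<\eta<1$. The constants in $O(\eta)$ will depend only on $n$, $B$ and $r$.

\smallskip
\emph{Step 1: bisection.} A \emph{cell} is a pair $(C,E)$, where $C$ is a closed convex cone, $E\subset\Omega$ is compact and convex, and
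\[
 \mu(L\cap E)=\tau\mu(K\cap C)>0 .
\]
We start with the cell $(\R^n,\Omega)$. Suppose that $\xi\ne0$ and $c\in\R$ satisfy
\begin{equation}\label{eq.cut}
 \mu\big(L\cap E\cap\{\scal\xi\cdot\le c\}\big)=\tau\mu\big(K\cap C\cap\{\scal\xi\cdot\le0\}\big).
\end{equation}
Then we may replace $(C,E)$ by the two pairs
\[
 \big(C\cap\{\pm\scal\xi\cdot\le0\},\ E\cap\{\pm\scal\xi\cdot\le\pm c\}\big),
\]
discarding a pair if it carries no mass. The sets $(1-\lambda)C+\lambda E$ associated with these two pairs lie on opposite sides of the hyperplane $\{\scal\xi\cdot=\lambda c\}$. So after finitely many cuts we have cells $(C_i,E_i)$ such that $\sum_i\mu(K\cap C_i)=\mu(K)$, and the sets $(1-\lambda)C_i+\lambda E_i$ have pairwise intersections of measure zero.

For every $\xi$ there is a $c$ satisfying \eqref{eq.cut}, by continuity. Hence finitely many cuts give cells each of which has a Euclidean unit vector $\theta$ with
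\begin{equation}\label{eq.thin}
 |x-\scal x\theta\theta|\le\eta\scal x\theta\qquad\text{for all }x\in C.
\end{equation}
Further subdivisions of such a cell keep the same $\theta$.

Next let $e\perp\theta$ be a unit vector, let $c\in\R$ be arbitrary, and consider $\xi=e+s\theta$. By \eqref{eq.thin}, the right-hand side of \eqref{eq.cut} equals $\mu(L\cap E)$ for $s=-\eta$ and equals $0$ for $s=\eta$. So \eqref{eq.cut} holds for some $|s|\le\eta$. After this cut, each new set $E$ lies in $\{\scal e\cdot\le c+\eta r\}$ or in $\{\scal e\cdot\ge c-\eta r\}$. We make such cuts successively in all cells, for every $e$ in an orthonormal basis of $\theta^\perp$ and every $c\in\eta r\mathbb Z\cap[-r,r]$. In the end each $\scal e\cdot$ varies by at most $3\eta r$ on $E$. Thus, in every final cell, $E$ lies within $O(\eta)$ of a line parallel to $\theta$.

\smallskip
\emph{Step 2: a thin cell.} Fix a final cell $(C,E)$. Let $R=\|x_0\|$ be the maximum of $\|\cdot\|$ on $K\cap C$, attained at $x_0$, and put $K'=C\cap RB\supset K\cap C$. If $x\in K'$, then the point $(\|x\|/R)x_0$ belongs to $K\cap C$ and has the same gauge as $x$. By \eqref{eq.thin}, it is within $O(\eta)$ of $x$. So $K'$ lies within $O(\eta)$ of $K$.

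Write $\pi=\scal\cdot\theta$. Then $\pi(K')=[0,l]$ with $l>0$. The compact set
\[
 J=(1-\lambda)[0,l]+\lambda\pi(L\cap E)
\]
is a union of intervals of length $(1-\lambda)l$, so it has finitely many components $J_j$. Each of them is of the form $J_j=(1-\lambda)[0,l]+\lambda I_j$, where the $I_j$ are compact intervals covering $\pi(L\cap E)$. The compact convex sets $L_j=E\cap\pi^{-1}(I_j)$ cover $L\cap E$. The sets
\[
 M_j=(1-\lambda)K'+\lambda L_j\subset(1-\lambda)C+\lambda E
\]
are pairwise disjoint, because $\pi(M_j)\subset J_j$. By \eqref{eq.Psi} for truncated cones, and by the subadditivity and monotonicity of $\Psi$,
\begin{align*}
 \mu\Big(\bigcup_jM_j\Big)&\ge\sum_j\Psi(\mu(K'),\mu(L_j))\\
 &\ge\Psi(\mu(K'),\mu(L\cap E))\ge\mu(K\cap C)\Psi(1,\tau).
\end{align*}

Every $z\in M_j$ is within $O(\eta)$ of $M$. Indeed, $\pi(z)\in J$, so $\pi(z)=\pi(z')$ for some $z'\in(1-\lambda)K'+\lambda(L\cap E)$. The components of $z$ and $z'$ orthogonal to $\theta$ differ by $O(\eta)$, by Step 1. The point $z'$ is itself within $O(\eta)$ of $M$.

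Summing over the cells, we see that the $O(\eta)$-neighborhood of $M$ has measure at least $\mu(K)\Psi(1,\tau)=\Psi(\mu(K),\mu(L))$. Since $M$ is compact, letting $\eta\to0$ gives \eqref{eq.Psi}. The proof of Theorem \ref{thm.main} is complete.\qed

\section{The value of the exponent}\label{sec.value}

It remains to prove Theorem \ref{thm.value}. In this section all quantities are evaluated at $(0,R)$, and primes denote derivatives in $R$. Put
\begin{gather*}
 m=n-1,\qquad q=\frac mR,\qquad k=\varphi'(R),\qquad w=R^me^{-\varphi(R)},\\
 a=\int A_R^m\rho\dd u,\qquad c=m\int A_R^{m-1}\rho\dd u .
\end{gather*}
Differentiating $G$, we get
\[
 \mathbf g:=\frac{\nabla G}n=(a,w),\qquad H:=\frac{\nabla^2G}n=\begin{pmatrix}c&qw\\ qw&(q-k)w\end{pmatrix}.
\]
Let $c_0=c-qw=m\int_0^Ru^{m-1}\rho\dd u>0$ and $N=kc-qc_0$. Since $\varphi'$ is nondecreasing,
\[
 c_0\le km\int_0^Ru^{m-1}e^{-\varphi}\dd u=ka<\frac{kc}{q}.
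\]
Thus $N>0$ and $\det H=-wN<0$. Define $v=(e,x)=H^{-1}\mathbf g$ and
\begin{equation}\label{eq.Lambda}
 \Lambda=\scal{\mathbf g}v=\frac{(k-q)a^2+(2qa-c)w}{(k-q)c+q^2w}.
\end{equation}
The vector $v_0=(w,-a)$ is orthogonal to $\mathbf g$, so $\scal{Hv_0}{v_0}\le0$ by the log-concavity of $G$. As $\scal{Hv_0}{v_0}=\Lambda\det H$, we have $\Lambda\ge0$.

We now differentiate the equation $Hv=\mathbf g$. Put $\xi=(q,q-k)$ and $t=(e+x)/R$. The second row of this equation reads
\[
 \scal\xi v=mt-kx=1.
\]
By \eqref{eq.G}, $\mathbf g'$ and $H'$ are the gradient and the Hessian of $(R+\e)^me^{-\varphi(R)}$. Hence $\mathbf g'=w\xi$ and $H'v=w\big(\xi-(qt,\,qt+\varphi''x)\big)$. It follows that
\begin{equation}\label{eq.v}
 Hv'=w\,(qt,\ qt+\varphi''x),
\end{equation}
and
\[
 \Lambda'=\scal{\mathbf g'}v+\scal v{Hv'}=w(1+\ell),\qquad\text{where }\ \ell=mt^2+\varphi''x^2\ge0 .
\]
So $\Lambda$ is strictly increasing, and in particular $\Lambda>0$. Therefore $v,v_0$ is an $H$-orthogonal basis, and $H\le\mathbf g\otimes\mathbf g/\Lambda$ with equality on $v$. Consequently, for every $\varphi$,
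\begin{equation}\label{eq.inf}
 \alpha(n,\varphi)=\inf_{R>0}\Big(1-\frac{G(0,R)}{n\Lambda(R)}\Big).
\end{equation}

Assume now that $1/\varphi'$ is convex, which means that $\psi=\varphi''/(\varphi')^2$ is nonincreasing. Eliminating $e'$ from \eqref{eq.v}, we find that $Nx'=-qc_0t-c\varphi''x$. In terms of $\omega=-kx$ we have
\[
 t=\frac{1-\omega}m,\qquad\ell=\frac{(1-\omega)^2}m+\psi\omega^2,\qquad\omega'=\frac{kqc_0}N\,(t-\psi\omega).
\]
Thus
\[
 \ell'=-\frac{2kqc_0}N\,(t-\psi\omega)^2+\psi'\omega^2\le0 .
\]
Since $G(0,R)=n\int_0^Rw$, we can write
\[
 \frac{n\Lambda(R)}{G(0,R)}=1+\frac{\Lambda(0+)}{\int_0^Rw}+\frac{\int_0^R\ell w}{\int_0^Rw}.
\]
The right-hand side is nonincreasing in $R$, so the infimum in \eqref{eq.inf} is the limit as $R\to\infty$. In this limit $w\to0$, $q\to0$, and $k$ stays bounded away from zero. By \eqref{eq.Lambda}, $\Lambda$ tends to $\mathsf m_{n-1}^2/((n-1)\mathsf m_{n-2})$, while $G(0,R)\to\mathsf m_n$. This proves Theorem \ref{thm.value}.\qed

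\begin{remark*}
In Theorem \ref{thm.main} it is the set of smaller measure that has to be star-shaped. Take $L=B$, and let $K$ be a translate of $B$ moving to infinity. Then the left-hand side of \eqref{eq.BM} tends to $0$, while the right-hand side is at least $\lambda\mu(B)^\alpha$. So no positive exponent works if only the larger set is star-shaped.
\end{remark*}

\end{document}
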